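# Exact Tau-to-Muon Cross Section Relations for Tau Neutrino Appearance Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tau neutrino appearance analyses need to know how far the charged current $\nu_\tau$ cross section can vary once the $\nu_\mu$ cross section is fixed. A leading-order study of parton distribution function (PDF) variations put the uncertainty on their ratio below 3% for neutrinos above 5 GeV, and at 2–30% for antineutrinos below 10 GeV. We address the question with no expansion in the strong coupling and no model of the target. We show that, at a fixed hadronic final state, the event rate per unit flux is exactly linear in the squared lepton mass $m_\ell^2$, provided the flux is read at an energy proportional to $Q^2+m_\ell^2$. This yields a ratio of weighted $\nu_\tau$ and $\nu_\mu$ event counts whose PDF, higher-order QCD, nuclear, quark mass and hadronic threshold uncertainties vanish identically, for neutrinos and antineutrinos alike. We also express the unweighted $\nu_\tau$ cross section in closed form through the $\nu_\mu$ one, to all orders for conserved currents and at leading order with massive charm. Finally, we find the optimal factor by which a $\nu_\mu$ uncertainty propagates to $\nu_\tau$, and the exact range left open by nonconserved currents. Electroweak radiative corrections are not included.

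## I. Introduction

An experiment that detects both muon and tau neutrinos must decide how to correlate their charged current (CC) cross section uncertainties. The tau mass changes the phase space and brings in two structure functions, $F_4$ and $F_5$, that light leptons barely probe [1,2]. Kozynets, Stuttard and Koskinen [3] studied this question for deep inelastic scattering (DIS) by propagating PDF replicas into $r_{\tau\mu}=\sigma(\nu_\tau)/\sigma(\nu_\mu)$ at leading order (LO). At 5 GeV they found uncertainties of up to 3% for neutrinos and 30% for antineutrinos, falling to 1% and 2% at 10 GeV. They recommended coupling the flavors in atmospheric analyses, with a possible exception for antineutrino beams. Stability at higher orders was left as an expectation, and nuclear effects were assumed to cancel.

The present work replaces this estimate with identities that hold nonperturbatively for any target. The method is to compare the flavors at the same hadronic final state, which requires different neutrino energies. Our main result, Eq. (19), is a tau-to-muon ratio with no strong-interaction uncertainty. Equations (22)–(27) then relate the ordinary cross sections and their errors. The first result requires a detector that resolves tau decays and the hadronic recoil, while the others also apply to the cross section models of IceCube and KM3NeT.

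The closest precedents we know are in semileptonic hadron decays, where the momentum transfer is timelike. There the rate splits into helicity-conserving and helicity-flip parts [4], and reweighted ratios have been designed to reduce [5] or cancel [6] form factor uncertainties. We borrow that strategy. In neutrino scattering, tau polarization and its visible signatures were computed in [7,8], and positivity was used to bound it in [9]. To our knowledge, the matching of scattering rates across energies and the optimal error propagation given below are new.

## II. The charged current cross section

Consider a neutrino of energy $E$ that scatters on a target of mass $M$ at rest and produces a lepton of mass $m$. The momentum transfer is $q=(\omega,\mathbf q)$, and we set $Q^2=-q^2$, $x=Q^2/(2M\omega)$ and $y=\omega/E$. The inclusive cross section is [1,2]

$$
\begin{aligned}
\frac{d^2\sigma}{dx\,dy}=\frac{G_F^2ME\,\Pi}{\pi}\Big\{&\Big(xy^2+\frac{m^2y}{2ME}\Big)F_1+\Big(1-y-\frac{Q^2+m^2}{4E^2}\Big)F_2\\
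&\pm\Big[xy\Big(1-\frac y2\Big)-\frac{m^2y}{4ME}\Big]F_3+\frac{m^2(Q^2+m^2)}{4M^2E^2x}F_4-\frac{m^2}{ME}F_5\Big\},
\end{aligned}\tag{1}
$$

where $\Pi=(1+Q^2/M_W^2)^{-2}$ and the lower sign refers to antineutrinos.

Equation (1) has been evaluated beyond LO with target mass, charm and nuclear corrections [2,10,11]. Most recently, the heavy quark contributions to $F_4$ and $F_5$ were obtained at next-to-leading order in the ACOT scheme [12]. Perturbative accuracy does not settle the question at low energy, however. For a nucleon target at $E=5$ GeV and hadronic mass $W\ge1.4$ GeV, kinematics confines tau production to $W<1.43$ GeV and $Q^2\simeq1.5$–$2.7\ \mathrm{GeV}^2$. This whole region lies below the edge of the PDF grid used in [3]. At 10 GeV, the low-$Q^2$ axial current term of [13] raises the $\bar\nu_\mu$ and $\bar\nu_\tau$ cross sections by about 10% and 20%. Their ratio thus moves by about 9%, well outside the 2% PDF band.

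We therefore assume only the exchange of one $W$ boson with a universal $V-A$ lepton coupling. "Exact" will always mean exact in the strong interaction and in the lepton masses, under this assumption. With $p$, $k$ and $k'=k-q$ the target, neutrino and lepton momenta,

$$
d\sigma=\frac{G_F^2\Pi}{2\pi^2ME}\,L_{\mu\nu}(k,k')\,W^{\mu\nu}\,\delta(k'^2-m^2)\,d^4q,\tag{2}
$$

$$
L^{\mu\nu}(k,k')=k^\mu k'^\nu+k'^\mu k^\nu-g^{\mu\nu}k\cdot k'\mp i\epsilon^{\mu\nu\alpha\beta}k_\alpha k'_\beta .\tag{3}
$$

The hadronic tensor $W^{\mu\nu}$ is a sum of products of current matrix elements over the final states $X$, so it is positive semidefinite and independent of the lepton flavor. We allow any acceptance $f(X)\ge0$ inside this sum. We take no final state to be lighter than the target, so that $\omega\ge0$ and $Q^2>0$.

We now fix the beam direction by writing $k=En$ with $n=(1,\hat{\mathbf n})$. The hadronic final state determines $q=p_X-p$, and with it $b\equiv-n\cdot q=n\cdot k'>0$. Since $k'^2-m^2=2Eb-Q^2-m^2$, flavor $\ell$ produces this state at just one neutrino energy,

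$$
\mathcal E_\ell=\frac{Q^2+m_\ell^2}{2b}=(1+\delta_\ell)\,\mathcal E_0,\qquad \delta_\ell=\frac{m_\ell^2}{Q^2},\qquad \mathcal E_0=\frac{Q^2}{2b}.\tag{4}
$$

The vectors $k_0=\mathcal E_0n$ and $k_0'=k_0-q$ are null and independent of flavor, and

$$
k=(1+\delta_\ell)k_0,\qquad k'=k_0'+\delta_\ell k_0 .\tag{5}
$$

The second relation is the light-cone decomposition familiar from spinor methods [14]. Because Eq. (3) is bilinear,

$$
L^{\mu\nu}(k,k')=(1+\delta_\ell)\left[L^{\mu\nu}(k_0,k_0')+2\delta_\ell\,k_0^\mu k_0^\nu\right].\tag{6}
$$

Next we integrate Eq. (2) over a flux $\Phi_\ell(E)$, which includes the exposure and the oscillation probability. The delta function and the factor $1/E$ give $1/(2b\mathcal E_\ell)=1/[Q^2(1+\delta_\ell)]$, which cancels the prefactor in Eq. (6). The expected number of events is then

$$
dN_\ell=\Phi_\ell(\mathcal E_\ell)\,\big(dA+m_\ell^2\,dB\big),\tag{7}
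$$

$$
dA=\frac{G_F^2\Pi}{2\pi^2MQ^2}L_{\mu\nu}(k_0,k_0')W^{\mu\nu}d^4q,\qquad
dB=\frac{G_F^2\Pi}{4\pi^2Mb^2}\,n_\mu n_\nu W^{\mu\nu}d^4q .\tag{8}
$$

Both $dA$ and $dB$ are nonnegative, and neither depends on the lepton flavor.

## III. Structure functions to all orders

For an unpolarized target and a rotationally invariant acceptance, the normalization of Eq. (1) corresponds to the symmetric part

$$
W^{(\mu\nu)}=-g^{\mu\nu}F_1+\frac{p^\mu p^\nu}{p\cdot q}F_2+\frac{2q^\mu q^\nu}{Q^2}F_4+\frac{p^\mu q^\nu+q^\mu p^\nu}{p\cdot q}F_5 .\tag{9}
$$

Let $e_S=q/Q$, let $e_0$ be the unit timelike vector along $p+q/(2x)$, and put $\rho=|\mathbf q|/\omega$. Projecting on these vectors and on the two circular polarizations gives

$$
\begin{aligned}
H_\pm&=F_1\pm\tfrac12\rho F_3, & H_0&=\rho^2\frac{F_2}{2x}-F_1,\\
H_{0S}&=\rho\Big(\frac{F_2}{2x}-F_5\Big), & H_S&=F_1+\frac{F_2}{2x}+2F_4-2F_5,
\end{aligned}\tag{10}
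$$

with $H_+$ and $H_-$ interchanged for antineutrinos. Positivity of the tensor amounts to [9,15]

$$
H_\pm,\ H_0,\ H_S\ge0,\qquad H_{0S}^2\le H_0H_S .\tag{11}
$$

In this basis, with $e_\perp$ a unit transverse vector,

$$
k_0,\ k_0'=\frac Q2\Big(c\,e_0+\sqrt{c^2-1}\,e_\perp\pm e_S\Big),\qquad c=\frac{2\mathcal E_0-\omega}{|\mathbf q|},\tag{12}
$$

where $\mathcal E_0=E/(1+\delta_\ell)$. The physical region is $c\ge1$ for every flavor. Contracting Eq. (6) with the hadronic tensor, we obtain

$$
\frac{d^2\sigma_\ell}{d\omega\,dQ^2}=\frac{G_F^2\Pi\,(Q^2+m_\ell^2)}{8\pi ME^2}\,S_\ell(c),\qquad S_\ell=P+\delta_\ell V,\tag{13}
$$

$$
\begin{aligned}
P(c)&=\tfrac12(c+1)^2H_++\tfrac12(c-1)^2H_-+(c^2-1)H_0,\\
V(c)&=(c^2-1)F_1+c^2H_0+2cH_{0S}+H_S .
\end{aligned}\tag{14}
$$

Substituting Eq. (10) and using $c\rho+1=2\mathcal E_0/\omega$ reproduces each of the five coefficients in Eq. (1).

The functions $H_{0S}$ and $H_S$ involve $q_\mu J^\mu$. In QCD the divergence of a charged current is proportional to the masses of the two quarks it connects. When these masses vanish, $H_{0S}=H_S=0$, which gives the known conservation relations [2,15]

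$$
F_5=\frac{F_2}{2x},\qquad F_4=\frac12\Big(\frac{F_2}{2x}-F_1\Big).\tag{15}
$$

Being consequences of an operator identity, they survive all orders in $\alpha_s$, higher twists, target mass corrections and nuclear effects. We use them in Secs. IV B and IV C, but not in Sec. IV A.

## IV. Inclusive cross sections and the $\nu_\tau/\nu_\mu$ ratio

### A. A ratio without hadronic uncertainty

The two terms of Eq. (7) correspond to the two spin states of the lepton along a particular axis. For a lepton $\ell^\mp$ with spin vector $s$, the momentum $k'$ in Eq. (3) is replaced by $(k'\mp ms)/2$ [7]. We choose

$$
s_n=\frac{m\,n}{b}-\frac{k'}{m},\qquad \frac{k'-ms_n}{2}=k_0',\qquad \frac{k'+ms_n}{2}=\delta_\ell k_0 .\tag{16}
$$

In the lepton rest frame, $s_n$ points along the incoming neutrino. A $\tau^-$ with spin $s_n$ is thus produced by $dA$ alone, and one with spin $-s_n$ by $m_\tau^2dB$ alone. The roles are reversed for $\tau^+$.

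In the decay $\tau^\mp\to h^\mp\nu$ with polarization $\boldsymbol{\mathcal P}$, the hadron has the rest-frame distribution $1\pm\xi_h\,\boldsymbol{\mathcal P}\cdot\hat{\mathbf p}_h$. The analyzing powers are $\xi_\pi=1$ and $\xi_\rho=(m_\tau^2-2m_\rho^2)/(m_\tau^2+2m_\rho^2)$ [8,16]. Let $\theta$ be the angle between $h$ and the incoming neutrino in that frame. The transverse polarization drops out of the azimuthal average, so for either charge

$$
\langle\cos\theta\rangle=\frac{\xi_h}{3}\,\frac{dA-m_\tau^2dB}{dA+m_\tau^2dB}.\tag{17}
$$

With $\kappa=m_\mu^2/m_\tau^2$, we assign to tau and muon events the respective weights

$$
g=\frac{1+\kappa}{2}+\frac{3(1-\kappa)}{2\xi_h}\cos\theta,\qquad
w=\frac{\Phi_\tau\!\Big(E\,\dfrac{Q^2+m_\tau^2}{Q^2+m_\mu^2}\Big)}{\Phi_\mu(E)} .\tag{18}
$$

Here $E$ is the energy of the muon neutrino, and the acceptance $f$ is restricted to states for which $\Phi_\mu(\mathcal E_\mu)>0$. Equation (17) gives

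$$
\langle g\rangle\,(dA+m_\tau^2dB)=dA+\kappa m_\tau^2dB=dA+m_\mu^2dB .
$$

By Eq. (7), both $\langle g\rangle\,dN_\tau$ and $w\,dN_\mu$ therefore equal $\Phi_\tau(\mathcal E_\tau)(dA+m_\mu^2dB)$. Writing $\mathcal B_h$ for the branching fraction, we find

$$
\boxed{\;R_{\tau\mu}\equiv\frac{\big\langle\sum_{\tau\to h\nu\ \text{events}}g\big\rangle}{\mathcal B_h\,\big\langle\sum_{\mu\ \text{events}}w\big\rangle}=1\;}\tag{19}
$$

**for every hadronic tensor.** The brackets denote expected values, with both samples taken on the same target and with the same hadronic acceptance. The identity covers neutrinos and antineutrinos, all energies, and quasielastic, resonant and deep inelastic final states, including charm. If the true $\nu_\tau$ flux is a constant multiple of the one assumed in $w$, then $R_{\tau\mu}$ equals that constant. It thus measures the tau appearance normalization with no cross section model.

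The weight $g$ does not require the momentum of the undetected neutrino. Evaluating $n\cdot p_h/n\cdot k'$ in the tau rest frame gives

$$
\cos\theta=\frac{m_\tau^2+m_h^2-2m_\tau^2\,(n\cdot p_h)/b}{m_\tau^2-m_h^2},\qquad b=M-n\cdot p_X,\tag{20}
$$

which involves only the beam direction, the decay hadron and the recoil system. The weighting does have a statistical cost. Let $\phi$ be the fraction of tau events due to $dB$. In the pion channel with $\kappa\to0$, we have $\langle g\rangle=1-\phi$ and $\langle g^2\rangle=\tfrac32-\phi$. The relative error from $N$ events is then $\sqrt{(3/2-\phi)/N}\,/(1-\phi)$.

Without any spin information, $dB\ge0$ still implies the unconditional bound

$$
N_\tau\ \ge\ \Big\langle\sum_{\mu\ \text{events}}w\Big\rangle .\tag{21}
$$

### B. The spin-summed cross section

For conserved currents, $V$ is determined by $P$. Since $F_1=(H_++H_-)/2$, we can write

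$$
P=(F_1+H_0)c^2+(H_+-H_-)c+F_1-H_0 .
$$

The Legendre-type operator $D=\frac14\partial_c(c^2-1)\partial_c-\frac12$ sends $1$, $c$ and $c^2$ to $-\frac12$, $0$ and $c^2-\frac12$. Hence $DP=(F_1+H_0)c^2-F_1=V$, and

$$
S_\ell=(1+\delta_\ell D)\,P .\tag{22}
$$

The eigenfunctions $1$, $c$ and $c^2-\frac13$ of $D$ have eigenvalues $-\frac12$, $0$ and $1$. If the muon cross section at given $(\omega,Q^2)$ is written as $S_\mu=t_0+t_1c+t_2(c^2-\frac13)$, it follows that

$$
\boxed{\;S_\tau(c)=\frac{2-\delta_\tau}{2-\delta_\mu}\,t_0+t_1c+\frac{1+\delta_\tau}{1+\delta_\mu}\,t_2\Big(c^2-\frac13\Big)\;}\tag{23}
$$

apart from the single value $Q^2=m_\mu^2/2$. Muon data at three energies fix the $t_i$. For conserved currents, the tau cross section, and hence $r_{\tau\mu}$ itself, is therefore determined by the muon cross section to all orders. Appendix A gives the corresponding exact relation for the LO model of [3], including its charm and target mass corrections.

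The $t_i$ need not be extracted. In terms of the energy,

$$
D=\tfrac14\,\partial_E\big(E^2-E\omega-\tfrac14Q^2\big)\partial_E-\tfrac12 .
$$

We can move $D$ onto the flux by integrating by parts twice. The boundary terms vanish at $c=1$, and also at large $E$ for a smooth flux of bounded support. Neglecting the muon mass, the full tau rate is then the expected sum over muon events of

$$
w'=\frac{E^2}{\Phi_\mu(E)}\,(1+\delta_\tau D)\,\frac{\Phi_\tau\big((1+\delta_\tau)E\big)}{E^2}.\tag{24}
$$

### C. Propagation of the muon uncertainty

An exact relation could still amplify errors. To quantify this, we keep the currents conserved, neglect $m_\mu$ and write $\delta=\delta_\tau$. Suppose that two models give muon cross sections at $(\omega,Q^2)$ that agree within a fraction $\varepsilon$ at all energies. We seek the smallest $K$ such that their tau rates must agree within $K\varepsilon$.

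By Eq. (14), the tau rate is proportional to $T=\alpha_+H_++2\alpha_0H_0+\alpha_-H_-$, where

$$
\alpha_\pm=\big\langle(c\pm1)^2+\delta(c^2-1)\big\rangle,\qquad \alpha_0=\big\langle c^2-1+\delta c^2\big\rangle .\tag{25}
$$

These averages run over $c\ge1$ with weight $\Phi_\tau(\mathcal E_\tau)/\mathcal E_0^2$, and are trivial for a monochromatic beam. Appendix B determines $K$ exactly and shows that

$$
1\le K\le\max\Big(1,\ \frac{2\alpha_0^2}{\alpha_+\alpha_-}-1\Big).\tag{26}
$$

With $\Sigma=\langle c^2-1\rangle$, Eq. (25) reads $\alpha_\pm=(1+\delta)\Sigma+2\pm2\langle c\rangle$ and $\alpha_0=(1+\delta)\Sigma+\delta$. Therefore

$$
\alpha_+\alpha_--\alpha_0^2=4\,\mathrm{Var}(c)+2\delta(1-\delta)\Sigma-\delta^2 .\tag{27}
$$

Whenever this is nonnegative, $K=1$, and the tau uncertainty cannot exceed the muon uncertainty. Moreover, $\langle c\rangle^2\le\Sigma+1$ gives $\alpha_+\alpha_-\ge(1+\delta)^2\Sigma^2$, so that $K\le2(1+1/\Sigma)^2-1$ at every $Q^2$.

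As an example, take $\Phi_\tau\propto E^{-\lambda}$ with $\lambda>1$, and set $v=\omega/|\mathbf q|$. Then $c=1+(1+v)t$, where $t\ge0$ has a density proportional to $(1+t)^{-\lambda-2}$. This gives

$$
\Sigma=\frac{2(1+v)(\lambda+v)}{\lambda(\lambda-1)},\qquad \mathrm{Var}(c)=\frac{(1+v)^2(\lambda+1)}{\lambda^2(\lambda-1)} .\tag{28}
$$

On a nucleon, $Q^2/\omega^2=4M^2Q^2/(W^2-M^2+Q^2)^2\le M^2/(W^2-M^2)$, so $W\ge1.4$ GeV implies $v>0.74$. For $\lambda\le3$ we obtain $\Sigma>2.16$ and $4\,\mathrm{Var}(c)>2.6$. We find that **$K=1$ for all $Q^2\ge m_\tau^2$, and $K<3.3$ everywhere**, for any conserved-current structure functions. For an oscillated spectrum, only the two moments of $c$ need to be recomputed.

We can also bound the fixed-energy ratio of [3] directly, this time keeping the muon mass. At fixed $(E,\omega,Q^2)$, the coefficients of $H_\pm$ and $2H_0$ in Eq. (13) are, up to a common flavor-independent factor,

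$$
(\bar c\pm1)^2-\delta_\ell^2\quad\text{and}\quad \bar c^{\,2}-1-\delta_\ell,\qquad \bar c=\frac{2E-\omega}{|\mathbf q|}-v\delta_\ell .\tag{29}
$$

All three decrease with $\delta_\ell$ in the physical region $\bar c\ge1+\delta_\ell$, which itself shrinks. Consequently $r_{\tau\mu}=\langle\psi\rangle_\mu$ for a kinematic function $0\le\psi\le1$, averaged over the muon distribution in $\omega$, $Q^2$ and the boson helicity.

Now multiply $H_\pm$ and $H_0$ by any positive function $\chi$ of these three variables. The ratio shifts by $\mathrm{Cov}_\mu(\chi,\psi)/\langle\chi\rangle_\mu$. Since $\mathrm{Var}_\mu\psi\le r_{\tau\mu}(1-r_{\tau\mu})$, the Cauchy–Schwarz inequality gives

$$
\frac{|\Delta r_{\tau\mu}|}{r_{\tau\mu}}\le\sqrt{\frac{1-r_{\tau\mu}}{r_{\tau\mu}}}\ \frac{\sqrt{\mathrm{Var}_\mu\chi}}{\langle\chi\rangle_\mu}.\tag{30}
$$

Only changes of shape affect the ratio, and their effect is suppressed as $r_{\tau\mu}\to1$. Nuclear corrections are changes of shape. They drop out of Eqs. (19) and (23), but in general not out of $r_{\tau\mu}$.

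## V. Impact of the hadronic mass threshold and the quark masses

In [3], moving the DIS threshold $W_{\min}$ from 1.4 to 1.7 GeV changed $r_{\tau\mu}$ by almost 100% at 5 GeV. In our formulation this cut is part of the acceptance $f(X)$. Equations (19) and (21)–(24) hold for every $W_{\min}$, and for any way of joining the resonance and DIS regions.

Quark masses do not affect Eqs. (19) and (21), but they add the term $\delta_\ell(2cH_{0S}+H_S)$ to Eq. (22). Fix $H_\pm$ and $H_0>0$, and define $\eta\ge0$ by $H_S=\eta^2H_0$. Equation (11) allows precisely the values $|H_{0S}|\le\eta H_0$. At each $c$, the possible tau cross sections therefore fill the interval

$$
P+\delta_\tau\big[(c^2-1)F_1+(c-\eta)^2H_0\big]\le S_\tau\le P+\delta_\tau\big[(c^2-1)F_1+(c+\eta)^2H_0\big].\tag{31}
$$

If $\eta$ is unrestricted, the best lower bound is $P+\delta_\tau(c^2-1)F_1$, and there is no upper bound. Positivity and massless-lepton data alone thus cannot fix the spin-summed rate, which is why Eq. (19) needs the spin weight. If $\eta$ is bounded, then the conserved-current value $S_\tau^{\rm cons}\ge\delta_\tau c^2H_0$ satisfies

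$$
|S_\tau-S_\tau^{\rm cons}|\le(2\eta+\eta^2)\,S_\tau^{\rm cons}.\tag{32}
$$

As a check, consider forward scattering dominated by the axial current, where $v=1$, $H_\pm=0$ and $H_{0S}=\eta H_0$ with $\eta=m_\pi^2/(Q^2+m_\pi^2)$. Setting $u=\delta_\ell y/(1-y)$, Eq. (13) gives the massive-to-massless ratio

$$
1-(1-\eta)u+\tfrac14(1-\eta)^2u\,(y+u-uy).
$$

This is Adler's lepton mass correction in the form used in [17]. The same $\eta$ would make the bound in Eq. (32) equal to 2.6% at $Q^2=1.5\ \mathrm{GeV}^2$. That number is only an illustration, since we have not derived a bound on $\eta$ from QCD.

The charm-changing currents lead to final states with net charm, which can be treated separately through $f(X)$. On a free nucleon, the lightest such states are $\Lambda_c$ for neutrinos and $N\bar D$ for antineutrinos. The thresholds $[(m_\tau+W)^2-M^2]/(2M)$ are 8.3 and 10.7 GeV, respectively. In the antineutrino window of 5–10 GeV, Eq. (23) is therefore corrected on such a target only by $m_u$, $m_d$ and, with Cabibbo suppression, $m_s$.

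Equation (10) also shows that the Albright–Jarlskog values $F_4=0$ and $F_5=F_2/(2x)$, adopted at low $Q^2$ in [13], give $H_S=F_1-F_2/(2x)$. This violates positivity wherever $F_2>2xF_1$. Equation (15) avoids the problem.

## VI. Summary and outlook

We have shown that CC event rates at a fixed hadronic final state depend on the lepton flavor only through a shifted flux and one term linear in $m_\ell^2$. The resulting ratio $R_{\tau\mu}$ equals one for any hadronic dynamics. By comparison, $r_{\tau\mu}$ carries LO PDF uncertainties of up to 3% for neutrinos and 30% for antineutrinos, in addition to its dependence on $W_{\min}$, the nucleus and low-$Q^2$ physics.

For the spin-summed rate, we have proved the coupling of the two flavors to all orders for conserved currents and found the optimal error propagation factor. Within the model of [3], the entire PDF band, including the 30% antineutrino band, is a fixed image of variations in the muon differential cross section. This supports shared normalization and shape parameters for both flavors, in antineutrino beams as well. The only additional freedom the tau requires is the quark mass term of Eq. (31).

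These results have limits. We have not recomputed the numerical band on $r_{\tau\mu}$, which remains as large as the muon shape uncertainty makes it. Equation (19) leaves flux, reconstruction, background and statistical errors in place, and the last will dominate the first DUNE tau samples [18]. QED corrections depend on flavor [19] and must be applied separately. A detector-level study of $R_{\tau\mu}$ and a nonperturbative determination of $H_S$ are the natural next steps.

## Appendix A: Impact of the charm quark and the target mass corrections

Each term in the LO structure functions of [3], which follow [2], has the form

$$
\begin{gathered}
F_1=\mathsf q,\qquad F_2=\frac{2x\Lambda}{\rho^2}\mathsf q,\qquad F_3=\pm\frac2\rho\mathsf q,\\
F_4=\Big[\frac{\Lambda(1-\rho)^2}{2\rho^2}+\frac{1-\rho}{\rho}\Big]\mathsf q,\qquad F_5=\Big[\frac1\rho-\frac{\Lambda(\rho-1)}{\rho^2}\Big]\mathsf q .
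\end{gathered}\tag{A1}
$$

Here $\mathsf q$ is a parton density at the rescaled Nachtmann variable. The factor $\Lambda$ is $1+m_c^2/Q^2$ for a final charm quark and 1 otherwise. Inserting Eq. (A1) into Eq. (10), all powers of $\rho$ cancel and

$$
H_0=H_{0S}=H_S=(\Lambda-1)\,\mathsf q .\tag{A2}
$$

The equality of the three functions survives the sum over partons. Thus $V=(c^2-1)F_1+(c+1)^2H_0$, and $S_\ell$ has the form of $P$ in Eq. (14) with coefficients

$$
h_+^\ell=H_++2\delta_\ell H_0,\qquad h_-^\ell=H_-,\qquad h_0^\ell=H_0+\tfrac12\delta_\ell(H_++H_-).\tag{A3}
$$

For $Q^2\ne m_\mu^2$, the muon relations invert to

$$
H_0=\frac{h_0^\mu-\frac12\delta_\mu(h_+^\mu+h_-^\mu)}{1-\delta_\mu^2},\qquad H_+=h_+^\mu-2\delta_\mu H_0,\qquad H_-=h_-^\mu .\tag{A4}
$$

Substituting these into Eq. (A3) with $\ell=\tau$ expresses $S_\tau$ through $S_\mu$. The map contains neither the PDFs nor $m_c$. Every replica in [3] therefore obeys it exactly, whatever low-$Q^2$ extrapolation of the PDFs is used.

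## Appendix B: The optimal propagation factor

Let $z=(c-1)/(c+1)$. The massless cross section is proportional to

$$
\pi(z)=\frac{2P}{(c+1)^2}=H_++2H_0z+H_-z^2,\qquad 0\le z\le1 .
$$

The tau rate is $T[\pi]$, where $T$ is the linear functional with $T[1]=\alpha_+$, $T[z]=\alpha_0$ and $T[z^2]=\alpha_-$. An admissible change of model is $\pi\to\pi+\varepsilon j$, with $j$ quadratic and $|j|\le\pi$ on $[0,1]$. Hence $K=\sup_jT[j]/T[\pi]$. Define

$$
\begin{aligned}
\beta_0&=T[(1-z)^2]=4-2\delta,\\
\beta_1&=T[z(1-z)]=2\langle c-1\rangle+\delta\ge0,\\
\beta_2&=T[z^2]=\alpha_- .
\end{aligned}\tag{B1}
$$

Write $j=\pi-2h$, so that $0\le h\le\pi$, and put $u_0=\sqrt{h(0)}$ and $u_1=\sqrt{h(1)}$. The difference between $h$ and $h_*=[u_0(1-z)-u_1z]^2$ vanishes at both endpoints, so it equals $a\,z(1-z)$ for some constant $a$. We have $a\ge0$, because otherwise $h$ would be negative at or next to the zero of $h_*$. Therefore

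$$
-T[h]\le-T[h_*]=2\beta_1u_0u_1-\beta_0u_0^2-\beta_2u_1^2 .
$$

Conversely, take any $0\le u_0\le\sqrt{\pi(0)}$ and $0\le u_1\le\sqrt{\pi(1)}$. Then $0\le h_*\le\pi$, since

$$
\pi-h_*=[\pi(0)-u_0^2](1-z)^2+2(H_++H_0+u_0u_1)\,z(1-z)+[\pi(1)-u_1^2]z^2 .
$$

Together, the two statements give the exact value

$$
K=1+\frac{2}{T[\pi]}\ \max_{\substack{0\le u_0\le\sqrt{\pi(0)}\\ 0\le u_1\le\sqrt{\pi(1)}}}\big(2\beta_1u_0u_1-\beta_0u_0^2-\beta_2u_1^2\big).\tag{B2}
$$

When $H_\pm$ and $H_0$ are strictly positive and $\varepsilon$ is small, the extremal model still satisfies Eq. (11), so $K$ cannot be lowered.

For $\alpha_->0$, maximizing over $u_1$ without its constraint bounds the bracket by

$$
u_0^2\,\frac{\beta_1^2-\beta_0\beta_2}{\beta_2}=u_0^2\,\frac{\alpha_0^2-\alpha_+\alpha_-}{\alpha_-}.
$$

Using $u_0^2\le H_+$ and $T[\pi]\ge\alpha_+H_+$ yields Eq. (26).
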